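\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PF}{\mathcal P}
\newcommand{\UF}{\mathcal U}

\theoremstyle{plain}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lem}[Tm]{Lemma}
\newtheorem{Prop}[Tm]{Proposition}
\newtheorem{Cor}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Tm]{Remark}

\begin{document}

\title{Spanning trees and the dimension\\ of the hyperbolic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamann proved that a locally finite hyperbolic graph whose boundary has finite Assouad dimension has a spanning tree with at least one, and only boundedly many, rays from the root to each boundary point. We give a short proof, based on partitioning the graph into as few small connected pieces as possible. It needs only that the topological dimension $n$ of the boundary is finite, and it gives the bound $n+1$. This answers a question of Hamann. The bound is best possible for trees whose ends map continuously onto the boundary.
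\end{abstract}

\section{Introduction}

By a theorem of Halin~\cite{Halin}, every countable connected graph has a spanning tree in which each end of the graph is represented by exactly one ray from the root. A locally finite hyperbolic graph $G$ has a finer boundary than its set of ends, the hyperbolic boundary $\partial G$. As $\partial G$ may contain non-trivial connected sets, it is in general not homeomorphic to the end space of a tree. One therefore asks for a tree that represents every boundary point a bounded number of times.

For graphs of bounded degree, Gromov~\cite[\S 7.6]{Gromov} described trees whose ends map continuously and boundedly-to-one onto $\partial G$; see also Coornaert and Papadopoulos~\cite[Chapter~5]{CP}. These trees need not be subgraphs of~$G$. Hamann showed that one can find a suitable tree inside the graph.

\begin{Tm}[{\cite[Theorem 1.4]{H1}}]\label{hamann}
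If $G$ is a locally finite hyperbolic graph and $\partial G$ has finite Assouad dimension, then $G$ has a rooted spanning tree such that all its rays converge to boundary points and each boundary point is the limit of at least one and at most $m$ rays from the root, where $m$ depends only on that dimension.
\end{Tm}

His proof adds rays towards finer and finer nets in $\partial G$, in a carefully chosen order, and uses the doubling property of $\partial G$ to control where they attach. A second construction then absorbs the remaining vertices. In~\cite{H2} he adapted the method to proper hyperbolic geodesic spaces, where it gives $\mathbb R$-trees with quasi-geodesic rays. At the beginning of~\cite[Section~5]{H1} he asks whether the number of rays can be bounded by an invariant that does not depend on the metric chosen on~$\partial G$, such as the topological dimension. We shall see that it can.

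\begin{Tm}\label{main}
Let $G$ be an infinite locally finite hyperbolic graph whose boundary has topological dimension $n<\infty$. Then $G$ has a rooted spanning tree $T$ such that
\begin{enumerate}[(i)]
\item each ray of $T$ converges to a point of $\partial G$;
\item each point of $\partial G$ is the limit of a ray of $T$;
\item no point of $\partial G$ is the limit of more than $n+1$ rays of $T$ starting at the root.
\end{enumerate}
Moreover, the inclusion of $T$ in $G$ extends continuously to the ends of~$T$.
\end{Tm}

Theorem~\ref{hamann} is trivial for finite graphs. For infinite ones it follows from Theorem~\ref{main} with $m=\lfloor\dim_A(\partial G)\rfloor+1$, because the topological dimension is at most the Assouad dimension $\dim_A$ (Lemma~\ref{dims}).

The idea of the proof is the following. Take a fine open cover in which no boundary point lies in more than $n+1$ sets. Partition the graph, outside a large ball, into as few connected pieces as possible, each lying in a set of the cover. If two pieces in the same set accumulated at the same boundary point, we could merge them near that point. So at most $n+1$ pieces accumulate at any boundary point. We then use finer and finer partitions of this kind on successive annuli, and read off the tree.

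Representing an $n$-dimensional compactum as an at most $(n+1)$-to-one image of a zero-dimensional one, by means of a sequence of covers, is a classical idea going back to Hurewicz; see~\cite{Engelking}. Partitions into small connected pieces are familiar from the work of Bing and Moise on Peano continua; see~\cite{Bing}. We use no result from either theory in the proof. Its only non-elementary input is the standard metric on the hyperbolic compactification.

Sections~\ref{sec:hyp} and~\ref{sec:dim} contain the definitions and some routine facts. The merging argument is in Section~\ref{sec:tile}, and the tree is constructed in Section~\ref{sec:tree}.

\section{Hyperbolic graphs and their cones}\label{sec:hyp}

A connected graph is \emph{hyperbolic} if, for some $\delta$, each side of every geodesic triangle lies within distance $\delta$ of the other two sides. From now on, $G$ is an infinite locally finite hyperbolic graph with vertex set $V$, graph distance $d$ and a fixed root~$o$. A \emph{ray} is a one-way infinite path, and a set of vertices is \emph{connected} if it induces a connected subgraph. The \emph{height} of a vertex $x$ is $|x|=d(o,x)$, and the \emph{Gromov product} of two vertices is
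\[(x,y)=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr).\]
We write $\widehat G=V\cup\partial G$ for the hyperbolic compactification. All that we need to know about it is the following textbook fact.

\begin{Tm}[{\cite[Chapitre 7]{GH}, \cite[Section 22]{Woess}}]\label{metric}
The space $\widehat G$ is compact, and $V$ is a dense set of isolated points. For every sufficiently small $\varepsilon>0$ there are a metric $\rho$ inducing the topology of $\widehat G$ and a constant $\kappa\ge1$ such that
\[\kappa^{-1}e^{-\varepsilon(x,y)}\le\rho(x,y)\le e^{-\varepsilon(x,y)}\]
for all distinct $x,y\in V$.\qed
\end{Tm}

We fix such $\varepsilon$, $\rho$ and $\kappa$. Closures and diameters are taken in $(\widehat G,\rho)$. Note that $\diam\widehat G\le1$.

For each vertex $x\ne o$ we also fix a neighbour $p(x)$ of height $|x|-1$, its \emph{parent}. The \emph{cone} of a vertex $z$ consists of $z$ and all vertices from which $z$ is reached by repeatedly passing to the parent. Cones are connected, and every $w$ in the cone of $z$ satisfies $|w|=|z|+d(z,w)$.

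\begin{Lem}\label{cones}
\begin{enumerate}[(i)]
\item The cone of $z$ has diameter at most $e^{-\varepsilon|z|}$.
\item If $z$ lies on a geodesic between distinct vertices $a$ and $b$, then every $w$ in the cone of $z$ satisfies $\rho(a,w)\le\kappa\rho(a,b)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $w,w'$ in the cone of $z$ we have $d(w,w')\le|w|+|w'|-2|z|$, that is, $(w,w')\ge|z|$. In the situation of~(ii), the triangle inequality gives
\[|w|-d(a,w)\ \ge\ |z|-d(a,z)\ \ge\ |b|-d(b,z)-d(a,z)\ =\ |b|-d(a,b),\]
so $(a,w)\ge(a,b)$. Both statements now follow from Theorem~\ref{metric}.
\end{proof}

\section{Dimensions of compact metric spaces}\label{sec:dim}

Let $(X,\rho)$ be a compact metric space. Its \emph{topological dimension} $\dim X$ is the least $n$ such that every open cover has an open refinement in which no point lies in more than $n+1$ sets. By Lebesgue's covering lemma, it is equivalent to ask for finite open covers with this last property whose sets have arbitrarily small diameter. The \emph{Assouad dimension} $\dim_AX$ is the infimum of all $s\ge0$ for which there is a constant $c$ such that, whenever $0<\alpha\le\beta$, every subset of $X$ whose non-zero distances lie in $[\alpha,\beta]$ has at most $c(\beta/\alpha)^s$ points.

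We shall use a simple consequence of compactness; a similar observation appears in~\cite[Section~4]{H1}.

\begin{Lem}\label{margin}
Let $Y\subseteq X$ be closed, and let $\mathcal A$ be a finite family of non-empty subsets of $X$ such that each point of $Y$ lies in the closures of at most $m$ of them. Then there is $\lambda>0$ such that each point of $Y$ is within distance $\lambda$ of at most $m$ of them.
\end{Lem}

\begin{proof}
For each of the finitely many choices of $m+1$ members $A_0,\dots,A_m$ of $\mathcal A$, the continuous function $y\mapsto\max_i\rho(y,A_i)$ is positive on the compact set~$Y$, and so has a positive lower bound there.
\end{proof}

The next lemma is well known, see~\cite{Szpilrajn} and~\cite[Facts~3.3]{Luukkainen}. It serves only to deduce Theorem~\ref{hamann} from Theorem~\ref{main}. For completeness we include a version of the classical proof.

\begin{Lem}\label{dims}
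If $\dim_AX$ is finite, then $\dim X\le\lfloor\dim_AX\rfloor$.
\end{Lem}

\begin{proof}
Let $m=\lfloor\dim_AX\rfloor+1$ and $\dim_AX<s<m$. A maximal $r$-separated set shows that $X$ is covered by $O(r^{-s})$ balls of radius $r$ as $r\to0$. Hence every Lipschitz image of $X$ in $\mathbb R^m$ has measure zero.

Given $\gamma>0$, cover $X$ by balls of radius $\gamma$ with centres $z_1,\dots,z_q$. The maps $x\mapsto(\rho(x,z_i))_{i\in I}$ with $|I|=m$ are Lipschitz. So we can choose $t_1,\dots,t_q\in[\gamma,2\gamma]$ such that no $x\in X$ satisfies $m$ of the equations $\rho(x,z_i)=t_i$. The closed sets
\[F_i=\{x\in X\mid\rho(x,z_i)\le t_i\text{ and }\rho(x,z_j)\ge t_j\text{ for all }j<i\}\]
cover $X$. If $x\in F_j\cap F_i$ with $j<i$, then $\rho(x,z_j)=t_j$. Thus no point lies in more than $m$ of the $F_i$. By Lemma~\ref{margin}, the same holds for sufficiently small open neighbourhoods of the non-empty $F_i$, and these have diameter at most~$5\gamma$.
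\end{proof}

\section{Tilings of hyperbolic graphs}\label{sec:tile}

An \emph{entrance} of a set $C\subseteq V$ is a vertex of $C$ that has no parent in~$C$. A \emph{tile} is a non-empty connected set of vertices with only finitely many entrances. For example, every cone is a tile. Each tile $C$ has a \emph{core}, by which we mean a finite connected subset of $C$ containing all its entrances. A set $D\subseteq V$ is \emph{down-closed} if $p(x)\in D$ for all $x\in D\setminus\{o\}$.

\begin{Lem}\label{trim}
If a down-closed set $D$ contains a core of a tile $C$, then $C\cap D$ is a tile.
\end{Lem}

\begin{proof}
Starting from any vertex of $C\cap D$, pass to parents until an entrance of $C$ is reached. This path stays in $C\cap D$ and ends in the core, so $C\cap D$ is connected. As $D$ is down-closed, every entrance of $C\cap D$ is an entrance of~$C$.
\end{proof}

An \emph{$N$-tiling} is a partition of $\{x\in V\mid |x|\ge N\}$ into tiles each of which contains a vertex of height~$N$. Since $G$ is locally finite, it has only finitely many tiles. The vertices of height $N$ in a tile are entrances, so they lie in every core of that tile.

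\begin{Prop}\label{tiling}
Let $\dim\partial G=n<\infty$ and $\gamma>0$. For all sufficiently large $N$ there is an $N$-tiling whose tiles have diameter at most $\gamma$ and such that each boundary point lies in the closures of at most $n+1$ tiles.
\end{Prop}

\begin{proof}
Cover $\partial G$ by relatively open sets of diameter at most $\gamma/3$, with no point in more than $n+1$ of them. Enlarge each of these sets by the vertices at $\rho$-distance less than $\gamma/3$ from it. Together with the singletons $\{v\}$ for $v\in V$, the enlarged sets form an open cover $\UF$ of~$\widehat G$. Its members have diameter at most $\gamma$, and each boundary point lies in at most $n+1$ of them.

Call an $N$-tiling \emph{fine} if the closure of each tile is contained in a member of~$\UF$. As soon as $e^{-\varepsilon N}$ is smaller than a Lebesgue number of $\UF$, the cones of the vertices of height $N$ form a fine $N$-tiling, by Lemma~\ref{cones}\,(i). For any such $N$, let $\PF$ be a fine $N$-tiling with as few tiles as possible. We show that $\PF$ is as required.

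Suppose that $\eta\in\partial G$ lies in the closures of $n+2$ tiles of~$\PF$. Each of these closures is contained in one of the at most $n+1$ members of $\UF$ that contain~$\eta$. So there are distinct $A,B\in\PF$ and $U\in\UF$ with
\[\eta\in\overline A\cap\overline B\qquad\text{and}\qquad\overline A\cup\overline B\subseteq U.\]
Choose a core of each tile of $\PF$, and let $S$ be the finite set consisting of the vertices of these cores and the vertices of height less than~$N$. Pick $a\in A$ and $b\in B$, and let $Q$ be the union of the cones of the vertices on a geodesic from $a$ to~$b$. Since $U\setminus S$ is a neighbourhood of $\eta$, Lemma~\ref{cones}\,(ii) shows that $\overline Q\subseteq U\setminus S$ if we pick $a$ and $b$ close enough to~$\eta$.

Now replace $A$ and $B$ by the single set $A\cup B\cup Q$, and every other $C\in\PF$ by $C\setminus Q$. The set $A\cup B\cup Q$ is connected and is a finite union of tiles, so it is a tile; its closure lies in~$U$. As $V\setminus Q$ is down-closed and contains $S$, each $C\setminus Q$ is a tile by Lemma~\ref{trim}, and it still contains a vertex of height~$N$. Finally, $Q$ has no vertex of height less than~$N$. We have thus found a fine $N$-tiling with fewer tiles than $\PF$, a contradiction.
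\end{proof}

\section{Spanning trees from tilings}\label{sec:tree}

We now prove the main result. We choose a sequence of tilings, cut each of them off at the height where the next one begins, and join the resulting finite pieces to a tree. The tilings are not required to refine one another.

\begin{proof}[Proof of Theorem~\ref{main}]
We choose recursively numbers $\gamma_k>0$ and $N_k$, and an $N_k$-tiling $\PF_k$ whose tiles have diameter at most $\gamma_k$, such that each boundary point lies in the closures of at most $n+1$ tiles of~$\PF_k$. Start with $\gamma_0=1$, $N_0=0$ and $\PF_0=\{V\}$. Given $\PF_k$, use Lemma~\ref{margin} to choose $0<\gamma_{k+1}\le\gamma_k/2$ such that
\begin{itemize}
\item[$(*)$] each boundary point is within $\rho$-distance $2\gamma_{k+1}$ of at most $n+1$ tiles of~$\PF_k$.
\end{itemize}
Fix a core of each tile of $\PF_k$. Then apply Proposition~\ref{tiling} with $\gamma=\gamma_{k+1}$ to obtain $N_{k+1}$ and $\PF_{k+1}$, taking $N_{k+1}$ larger than the height of every vertex in these cores. In particular, $N_{k+1}>N_k$.

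For each $C\in\PF_k$, pick a vertex $v_C\in C$ of height $N_k$, and define the \emph{block}
\[H_C=\{x\in C\mid |x|<N_{k+1}\}.\]
It is finite, contains $v_C$, and is connected by Lemma~\ref{trim}. The blocks, taken over all $k$, partition~$V$. Call $C'\in\PF_{k+1}$ a \emph{successor} of $C\in\PF_k$ if $v_{C'}\in C$. Every $C'\in\PF_{k+1}$ is a successor of exactly one $C$. Its vertex $v_{C'}$ is too high to lie in the core of $C$, so it is not an entrance of $C$, and therefore $p(v_{C'})\in H_C$.

Let $T$ consist of a spanning tree of each block, together with the edges $v_Cp(v_C)$ for all $C\in\PF_k$ with $k\ge1$. Contracting the blocks turns $T$ into the tree in which each tile is joined to its successors. Hence $T$ is a spanning tree of~$G$; we root it at~$o$. As the blocks are finite, the rays of $T$ from $o$ correspond bijectively to the \emph{chains}, that is, to the sequences $C_0,C_1,\dots$ in which $C_0=V$ and each term is a successor of the previous one. The ray of a chain runs through $H_{C_0},H_{C_1},\dots$ in this order and contains every $v_{C_k}$.

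For $C\in\PF_k$, let $T_C$ be the union of the blocks of $C$ and of all its iterated successors. Whenever $C''$ is a successor of $C'$, both $v_{C'}$ and $v_{C''}$ lie in~$C'$. Adding up the diameters of successive tiles, we obtain
\begin{equation}\label{small}
\rho(v_C,x)\le\gamma_k+\gamma_{k+1}+\dots\le2\gamma_k\qquad\text{for all }x\in\overline{T_C}.
\end{equation}
It remains to read off the assertions.

\smallskip
(i) Every ray of $T$ shares a tail with a ray from~$o$. The ray of a chain $(C_k)$ has a tail in each $T_{C_k}$, so it is a Cauchy sequence by~\eqref{small}. Its limit lies in every $\overline{T_{C_k}}$, and it is a boundary point because vertices are isolated.

\smallskip
(ii) Let $\eta\in\partial G$. Then $\eta\in\overline V=\overline{T_V}$. Each $T_C$ is the union of a finite block and the finitely many sets $T_{C'}$ with $C'$ a successor of~$C$. So there is a chain $(C_k)$ with $\eta\in\overline{T_{C_k}}$ for all~$k$. By~\eqref{small}, its ray converges to~$\eta$.

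\smallskip
(iii) If the ray of a chain $(C_k)$ converges to $\eta$, then $\rho(v_{C_{k+1}},\eta)\le2\gamma_{k+1}$ by~\eqref{small}. Since $v_{C_{k+1}}\in C_k$, property $(*)$ leaves at most $n+1$ possibilities for $C_k$ once $\eta$ and $k$ are given. But $n+2$ distinct chains have $n+2$ distinct $k$-th terms for all large~$k$. So at most $n+1$ rays from $o$ converge to~$\eta$.

\smallskip
Finally, map each end of $T$ to the limit of its rays. For the end given by a chain $(C_k)$, the set $T_{C_k}$ together with the ends of $T$ that it contains is a neighbourhood. Its image lies in $\overline{T_{C_k}}$, which has diameter at most $4\gamma_k$. So the extension is continuous.
\end{proof}

Bonk and Schramm~\cite[Theorem~9.2]{BS} showed that the boundary of a hyperbolic graph of bounded degree has finite Assouad dimension. With Lemma~\ref{dims} this gives the following consequence, which applies in particular to the locally finite Cayley graphs of infinite hyperbolic groups.

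\begin{Cor}
Every infinite hyperbolic graph $G$ of bounded degree has a spanning tree whose ends map continuously onto $\partial G$, with at most $\dim\partial G+1<\infty$ ends mapped to any one point.\qed
\end{Cor}

\begin{Rem}
For no graph $G$ can the bound $n+1$ in Theorem~\ref{main} be lowered while keeping the continuity. Indeed, by a theorem of Hurewicz~\cite[Section~1.12]{Engelking}, if $Z\to X$ is a continuous surjection of compact metric spaces whose fibres have at most $m$ points, then $\dim X\le\dim Z+m-1$. The end space of a locally finite tree is compact, metrizable and zero-dimensional, so $m\ge n+1$. Hamann proved lower bounds of this kind for geodesic spanning trees in~\cite[Theorem~1.2]{H1} and for $\mathbb R$-trees in~\cite{H2}.
\end{Rem}

\end{document}
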